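# A Short Proof of the Hyperbolic Rado Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be a hyperbolic polynomial of degree $n$, and let $x_1,\dots,x_n$ lie in its closed hyperbolicity cone. Gurvits proved that the mixed form $M_p(x_1,\dots,x_n)$ is positive if and only if every sum of $k$ of the $x_i$ has rank at least $k$. We give a short proof. If the mixed form vanishes, we enlarge its arguments for as long as it keeps vanishing. The discriminant of a quadratic then shows that the final tuple displays a violated rank condition. The only result quoted in the proof is Gårding's theorem on hyperbolicity cones. We also recover the polymatroid description of supports and a polynomial-time oracle algorithm.

## 1. Introduction and motivating examples

**Plan of the paper.** *Section 1.1 reviews earlier proofs, and Section 1.2 fixes notation. Section 2 states the main theorem (Theorem 2.2) and derives its combinatorial consequences. Section 3 derives the algorithmic one. The new proof is in Appendix A, which can be read directly after the statement of Theorem 2.2.*

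Let $I_{n,n}$ be the set of nonnegative integer vectors $(r_1,\dots,r_n)$ with sum $n$. For a homogeneous polynomial $q$ of degree $n$ in $n$ variables, $supp(q)\subset I_{n,n}$ is the set of exponents that occur in $q$, and $CO(supp(q))$ is its convex hull. Suppose that $q$ has nonnegative integer coefficients and is accessible only through its values. Gurvits [G04] asked for efficient tests of two properties.

- **Problem 1.** Decide whether $(1,\dots,1)\in supp(q)$.
- **Problem 2.** Decide whether $(1,\dots,1)\in CO(supp(q))$.

**Example 1.1.** For $q(\alpha)=\prod_i\sum_j a_{ij}\alpha_j$ with $a_{ij}\ge0$, the coefficient of $\alpha_1\cdots\alpha_n$ is the permanent of $(a_{ij})$, and Hall's theorem says when it is positive. For $q(\alpha)=\det(\sum_i\alpha_iA_i)$ with $A_i$ positive semidefinite, that coefficient is the mixed discriminant. By Rado's theorem it is positive exactly when $\operatorname{rank}\sum_{i\in S}A_i\ge|S|$ for all $S$.

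The main theorem of [G04] extends this criterion from the determinant to all hyperbolic polynomials.

### 1.1 Earlier proofs

I know of four routes to the theorem.

1. The original proof [G04] is an induction on the degree. Each step uses determinantal representations of ternary hyperbolic polynomials (the Lax conjecture [HV, LPR]) and a case of the classical Rado theorem.
2. Gurvits's van der Waerden inequality [G05] bounds the mixed form below by a multiple of the capacity. One must then show that the rank conditions make the capacity positive; see [G04a].
3. Brändén [B07] proved that supports of stable polynomials are jump systems. The theorem follows from this, the description of constant-sum jump systems by base polyhedra, and the identification of the rank function in [B11, Section 4]. Brändén and Huh [BH] treat supports of Lorentzian polynomials.
4. Hu and Xiao proved the same criterion for nef classes [HX22, Theorem B] and for Lorentzian polynomials [HX23, Section 3]. The proof in [HX22] derives a proportionality statement for nef classes from a Hodge index theorem, including its equality case, and then uses induction on the number of classes.

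The last route is the closest to ours and the simplest I know. My comparison with it rests on the outline of that argument, not on a line-by-line reading. We share its starting point, a reverse Cauchy–Schwarz inequality. We need neither the equality case nor proportionality, and a single maximal choice replaces the induction on the tuple. We also use no determinantal representation, capacity, submodularity or matching theorem. In particular, the two criteria of Example 1.1 are consequences of the proof.

### 1.2 Hyperbolic polynomials

A real homogeneous polynomial $p$ of degree $n\ge1$ on $\mathbb R^m$ is *hyperbolic in the direction* $e$ if $p(e)>0$ and, for every $x\in\mathbb R^m$, all $n$ roots $\lambda_1(x),\dots,\lambda_n(x)$ of $t\mapsto p(x-te)$ are real. Let $C_e(p)$ be the set of $x$ whose roots are all positive. Let $N_e(p)$ be the set of $x$ whose roots are all nonnegative; such $x$ are called *$e$-nonnegative*.

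**Theorem 1.2 (Gårding [Gå]).** *If $h$ is hyperbolic in the direction $v$, then $C_v(h)$ is an open convex cone with closure $N_v(h)$, and $h$ is hyperbolic in every direction $w\in C_v(h)$.*

Fix $p$ and $e$, and put $C=C_e(p)$ and $N=N_e(p)$. Write $u\preceq v$ when $v-u\in N$. With $D_x$ denoting the derivative along $x$, the *mixed form* of $p$ is

$$
M(x_1,\dots,x_n)=M_p(x_1,\dots,x_n)=\frac{\partial^n}{\partial\alpha_1\cdots\partial\alpha_n}\,p\Big(\sum_i\alpha_ix_i\Big)=D_{x_1}\cdots D_{x_n}p .
$$

It is symmetric and multilinear. We write $y^{[k]}$ for $k$ copies of $y$, and $x_S$ for $\sum_{i\in S}x_i$.

## 2. The Rado theorem for hyperbolic polynomials

**Definition 2.1.** $Rank_p(y)$ is the number of indices $i$ with $\lambda_i(y)\ne0$.

By homogeneity, $p(e+ty)=p(e)\prod_i(1+t\lambda_i(y))$. Comparing coefficients of $t^k$ gives

$$
M(y^{[k]},e^{[n-k]})=k!\,(n-k)!\,p(e)\,\sigma_k(\lambda_1(y),\dots,\lambda_n(y)),
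$$

where $\sigma_k$ is the $k$th elementary symmetric function. Hence, for $y\in N$ and $0\le k\le n$,

$$
Rank_p(y)\ge k\iff M(y^{[k]},e^{[n-k]})>0. \tag{1}
$$

**Theorem 2.2 (Gurvits [G04, Theorem 2.2]).** *Let $p$ be a homogeneous polynomial of degree $n$ on $\mathbb R^m$, hyperbolic in the direction $e$, and let $x_1,\dots,x_n$ be $e$-nonnegative. Then $M_p(x_1,\dots,x_n)>0$ if and only if*

$$
Rank_p(x_S)\ge|S|\qquad\text{for all } S\subset\{1,\dots,n\}. \tag{2}
$$

The proof is in Appendix A. The two corollaries below are also results of [G04]. In proving them we use that the rank is unchanged by positive scaling and is monotone on $N$ with respect to $\preceq$. Monotonicity follows from (1) and Fact A.1.

**Corollary 2.3.** *For $x,y,z\in N$,*

$$
Rank_p(x+y+z)+Rank_p(y)\le Rank_p(x+y)+Rank_p(y+z).
$$

**Proof.** Put $w=x+y+z$, $k=Rank_p(y)$ and $l=Rank_p(w)\ge k$. By monotonicity of the rank, the tuple $(y^{[k]},w^{[l-k]},e^{[n-l]})$ satisfies (2), so its mixed form is positive. Expanding the copies of $w$, we find $\alpha,\beta,\gamma\ge0$ with sum $l-k$ and

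$$
M(x^{[\alpha]},y^{[k+\beta]},z^{[\gamma]},e^{[n-l]})>0 .
$$

Condition (2) for this tuple gives $Rank_p(x+y)\ge k+\alpha+\beta$ and $Rank_p(y+z)\ge k+\beta+\gamma$. The sum of these bounds is at least $k+l$. ∎

Following [G04], a polynomial $p$ of degree $n$ on $\mathbb R^n$ is *$P$-hyperbolic* if it is hyperbolic in the direction $e=(1,\dots,1)$ and the standard basis vectors $e_i$ are $e$-nonnegative. A polynomial with nonnegative coefficients is *$S$-hyperbolic* if it has the same support as some $P$-hyperbolic polynomial.

**Corollary 2.4.** *Let $p$ be $P$-hyperbolic and put $R(S)=Rank_p(e_S)$. Then $R$ is submodular, and*

$$
supp(p)=\Big\{r\in I_{n,n}:\ \sum_{i\in S}r_i\le R(S)\ \text{ for all } S\Big\}.
$$

*Consequently $supp(q)=CO(supp(q))\cap I_{n,n}$ for every $S$-hyperbolic $q$.*

**Proof.** Submodularity is Corollary 2.3. The coefficient of $p$ at $r$ is $M(e_1^{[r_1]},\dots,e_n^{[r_n]})/\prod_i r_i!$, which is nonnegative by Fact A.1. If a subfamily of this tuple involves exactly the indices in $S$, its sum has rank $R(S)$. So (2) for this tuple is the displayed system of inequalities. These are linear in $r$, so they remain valid on the convex hull of the support. ∎

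## 3. The oracle algorithm

**Theorem 3.1 ([G04]).** *For $S$-hyperbolic polynomials $q$ with integer coefficients, Problems 1 and 2 have the same answer. It can be found by a deterministic oracle algorithm in time polynomial in $n$ and $\log q(1,\dots,1)$.*

**Proof.** The first claim follows from Corollary 2.4. Let $p$ be $P$-hyperbolic with the same support as $q$. Both polynomials have nonnegative coefficients, so

$$
R(S)=\deg_t p(e+te_S)=\max_{r\in supp(q)}\sum_{i\in S}r_i=\deg_t q(e+te_S).
$$

Thus $R(S)$ can be found by interpolation from the values of $q(e+te_S)$ at $t=0,\dots,n$. These are integers bounded by $(n+1)^nq(e)$. By Corollary 2.4, the answer is "yes" exactly when the submodular function $R(S)-|S|$ has minimum $0$. A submodular function on the subsets of an $n$-element set can be minimized deterministically with a number of evaluations and arithmetic operations polynomial in $n$ [S]. ∎

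As I recall, this use of submodular minimization already appears in Gurvits's later work.

## 4. Conclusion and acknowledgments

Theorem 2.2 rests on the nonnegativity of the mixed form and on one implication about two of its arguments, Lemma A.2. What I offer as new is only the passage from that implication to the theorem.

Fact A.1 is classical [Gå, K]; it is reproved to show the full cost of the argument. Lemma A.2 is a standard property of Lorentzian quadratic forms. For nef classes, compare Demailly and Peternell [DP, Corollary 2.4]. The idea of deriving the rank criterion from an inequality of Hodge index type is in Hu and Xiao [HX22, HX23]. Enlarging a counterexample until its structure becomes visible is a familiar device in matching theory, for example in Lovász's proof of Tutte's theorem [L].

## Appendix A. Proof of the main theorem

We first prove two classical properties of the mixed form.

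**Fact A.1.**

1. *If $0\preceq u_i\preceq v_i$ for all $i$, then $0\le M(u_1,\dots,u_n)\le M(v_1,\dots,v_n)$.*
2. *Let $n\ge2$, let $a_3,\dots,a_n\in N$, and put $Q(u,v)=M(u,v,a_3,\dots,a_n)$. Then $Q(u,v)^2\ge Q(u,u)\,Q(v,v)$ for all $u,v\in N$.*

**Proof.** Call a homogeneous polynomial *good* if it is hyperbolic in every direction of $C$. In particular, a good polynomial is positive on $C$. By Theorem 1.2, $p$ is good.

Let $h$ be good, of degree $d\ge2$, and let $a\in C$. We have $D_ah(a)=d\,h(a)>0$ and $D_ah(x+ta)=\frac{d}{dt}h(x+ta)$. By Rolle's theorem, $D_ah$ is hyperbolic in the direction $a$. If $x\in C$, then $h(x+ta)>0$ for $t\ge0$. So the roots of $h(x+ta)$ are negative, and hence so are those of its derivative. This says that $C\subset C_a(D_ah)$. By Theorem 1.2, $D_ah$ is good.

Now take $a_1,\dots,a_n\in C$. The linear form $D_{a_2}\cdots D_{a_n}p$ is good, so its value $M(a_1,\dots,a_n)$ at $a_1$ is positive. The quadratic form $D_{a_3}\cdots D_{a_n}p(u)=\frac12Q(u,u)$ is also good. So for $v\in C$ the polynomial

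$$
Q(u+tv,u+tv)=Q(u,u)+2t\,Q(u,v)+t^2Q(v,v)
$$

has real roots, and its discriminant is nonnegative. By continuity, $M\ge0$ on $N^n$ and part 2 holds. Part 1 follows from multilinearity, by changing one argument at a time. ∎

**Lemma A.2.** *Let $Q$ be as in Fact A.1 and let $a,b\in N$. If $Q(a,b)=0$, then $Q(a,a)=0$ or $Q(b,e)=0$.*

**Proof.** For every $t>0$,

$$
Q(a,e)^2=Q(a,e+tb)^2\ge Q(a,a)\,Q(e+tb,e+tb)\ge 2t\,Q(a,a)\,Q(b,e)\ge0 .
$$

Let $t\to\infty$. ∎

**Proof of Theorem 2.2.**

*Necessity.* Choose $c>0$ at least as large as every root of every $x_i$, so that $x_i\preceq ce$. For $i\in S$ we also have $x_i\preceq x_S$. By monotonicity,

$$
M(x_1,\dots,x_n)\le c^{\,n-|S|}\,M\big(x_S^{[|S|]},e^{[n-|S|]}\big).
$$

If the left side is positive, (1) gives $Rank_p(x_S)\ge|S|$.

*Sufficiency.* Suppose that $M(x_1,\dots,x_n)=0$, and put $x_0=e$. Choose sets $A_1,\dots,A_n\subset\{0,1,\dots,n\}$, with $\sum_i|A_i|$ as large as possible, such that

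$$
i\in A_i\ \text{ for all } i,\qquad M(x_{A_1},\dots,x_{A_n})=0 .
$$

This is possible because the sets $A_i=\{i\}$ qualify. Write $y_i=x_{A_i}$, and let

$$
S=\{\,j\in\{1,\dots,n\}:\ 0\notin A_j\,\}.
$$

We claim that $S\subset A_i$ for every $i$. Let $j\in S$ and $i\ne j$. Let $Q$ be the bilinear form obtained from $M(y_1,\dots,y_n)$ by freeing the arguments $i$ and $j$. Since $Q(y_i,y_j)=0$, Lemma A.2 gives

$$
Q(y_i,e)=0\qquad\text{or}\qquad Q(y_j,y_j)=0 .
$$

In the first case $Q(y_i,y_j+e)=0$, so $0$ could be added to $A_j$, contrary to maximality. Hence $Q(y_j,y_j)=0$. Since $0\preceq x_j\preceq y_j$, we get $Q(x_j,y_j)=0$, and therefore $Q(y_i+x_j,y_j)=0$. By maximality, $j$ already belongs to $A_i$. This proves the claim.

Thus $x_S\preceq y_i$ for $i\in S$, while $e\preceq y_i$ for $i\notin S$ by the definition of $S$. By monotonicity,

$$
M\big(x_S^{[|S|]},e^{[n-|S|]}\big)\le M(y_1,\dots,y_n)=0 .
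$$

By (1), $Rank_p(x_S)<|S|$, so (2) fails. ∎

## References

[B07] P. Brändén, Polynomials with the half-plane property and matroid theory, *Adv. Math.* 216 (2007).

[B11] P. Brändén, Obstructions to determinantal representability, *Adv. Math.* 226 (2011); arXiv:1004.1382.

[BH] P. Brändén and J. Huh, Lorentzian polynomials, *Ann. of Math.* 192 (2020); arXiv:1902.03719.

[DP] J.-P. Demailly and T. Peternell, A Kawamata–Viehweg vanishing theorem on compact Kähler manifolds, arXiv:math/0208021.

[Gå] L. Gårding, An inequality for hyperbolic polynomials, *J. Math. Mech.* 8 (1959), 957–965.

[G04] L. Gurvits, Combinatorial and algorithmic aspects of hyperbolic polynomials, arXiv:math/0404474.

[G04a] L. Gurvits, Combinatorics hidden in hyperbolic polynomials and related topics, arXiv:math/0402088.

[G05] L. Gurvits, A proof of hyperbolic van der Waerden conjecture: the right generalization is the ultimate simplification, arXiv:math/0504397.

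[HV] J. W. Helton and V. Vinnikov, Linear matrix inequality representation of sets, *Comm. Pure Appl. Math.* 60 (2007).

[HX22] J. Hu and J. Xiao, Hard Lefschetz properties, complete intersections and numerical dimensions, arXiv:2212.13548.

[HX23] J. Hu and J. Xiao, Numerical characterization of the hard Lefschetz classes of dimension two, I, arXiv:2309.05008.

[K] A. G. Khovanskii, Analogues of the Aleksandrov–Fenchel inequalities for hyperbolic forms, *Soviet Math. Dokl.* 29 (1984).

[L] L. Lovász, Three short proofs in graph theory, *J. Combin. Theory Ser. B* 19 (1975).

[LPR] A. S. Lewis, P. A. Parrilo and M. V. Ramana, The Lax conjecture is true, *Proc. Amer. Math. Soc.* 133 (2005).

[S] A. Schrijver, A combinatorial algorithm minimizing submodular functions in strongly polynomial time, *J. Combin. Theory Ser. B* 80 (2000).
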